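\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}

\title{Multi-unit Bilateral Trade without Submodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dominant strategy incentive compatible (DSIC), ex-post individually rational (IR) and strongly budget balanced (SBB) mechanisms for one buyer and one seller who have arbitrary increasing valuations over $k$ identical units. Gerstgrasser, Goldberg, de Keijzer, Lazos and Skopalik showed that a deterministic mechanism can only offer one bundle at one price, and asked for a better welfare approximation than $2.582$. Later single-item results lower this factor to $2.355$.

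We give a deterministic $1.847$-approximation, and show that no lottery over deterministic mechanisms beats $1.74$. We then pass this barrier with a randomised $5/3$-approximation, which is truthful in expectation and is IR and SBB in every realisation. Thus, in contrast to the single-item case, randomised mechanisms are strictly stronger than random posted prices. No randomised mechanism beats $3/2$. The factor $5/3$ also holds for distinct goods, where we show that the optimal deterministic factor is exactly $2$.
\end{abstract}

\section{Introduction}

In \emph{bilateral trade}, a seller owns some goods, a buyer may want them, and each knows only their own valuation. A mechanism decides what is traded and at what price. Three requirements on it are standard.
\begin{itemize}
\item \emph{Incentive Compatibility (DSIC)}: Reporting the truth is optimal for each agent, whatever the other reports.
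\item \emph{Individual Rationality (IR)}: No agent ends up worse off than without trade.
\item \emph{Strong Budget Balance (SBB)}: The seller receives exactly what the buyer pays.
\end{itemize}
These requirements rule out full efficiency \cite{MS}. One therefore asks how well the optimal social welfare can be approximated when the valuations are drawn independently from known distributions.

Gerstgrasser et al.\ \cite{GGKLS} studied this question for $k$ identical units. They characterised the deterministic mechanisms, and for \emph{submodular} valuations they obtained a deterministic factor of $2$ and a randomised factor of $e/(e-1)$. Submodularity is essential to their mechanisms, which sell one unit at a time. It fails as soon as the buyer needs a minimum quantity, or the seller needs to keep one. For general increasing valuations they noted the factor $(2e-1)/(e-1)\approx2.582$ that follows from \cite{BD}, and left its improvement open. This paper is about that general case.

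\paragraph{Our Contribution.}
Our bounds on the best approximation factor, in the worst case over $k$ and the distributions, are as follows. The upper bounds are proved in Section~\ref{sec:approx} and the lower bounds in Section~\ref{sec:lower}.
\begin{center}
\begin{tabular}{llcc}
\hline
Goods & Mechanisms & Lower bound & Upper bound\\
\hline
identical & deterministic & $1.74$ & $(3+\ln2)/2<1.847$\\
identical & randomised & $3/2$ & $5/3$\\
distinct & deterministic & $2$ & $2$\\
distinct & randomised & & $5/3$\\
\hline
\end{tabular}
\end{center}
The deterministic lower bounds also cover lotteries over deterministic mechanisms. The best previous upper bound known to us is $2.355$. The previous lower bounds known to us come from single-item or submodular instances and are below $1.4$.

The main new ingredient is the \emph{Ratio Mechanism} of Section~\ref{sec:char}. It uses the reports to choose a bundle, and then draws a random price for that bundle. Usually this invites manipulation, since the agents disagree about which bundle should be offered. For our price distribution, however, both expected utilities are increasing functions of the same ratio, so the agents always agree. Since $5/3<1.74$, the characterisation of \cite{GGKLS} does not extend to randomised mechanisms, even up to welfare equivalence.

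We do not determine the exact factors for identical units, and we claim no improvement for submodular valuations.

\paragraph{Related Literature.}
For a single item, every randomised DSIC, IR, SBB mechanism is essentially a random posted price \cite{HR,CP}. Blumrosen and Dobzinski \cite{BD} showed that a posted price obtains a $1-1/e$ fraction of the optimal welfare. After improvements in \cite{KPV,CW,LRW,GK}, the exact fraction $\beta_*=0.738024\ldots$ was found independently by Jiang, Gao and Cai \cite{JGC} and by Lin et al.\ \cite{Lin}. Bayesian incentive compatible mechanisms can do better \cite{DS}.

For general increasing valuations, the closest earlier result is the reduction of \cite{BD}, which turns a single-item fraction $\beta$ into the fraction $\beta/(1+\beta)$. With $\beta_*$ it gives the factor $1+1/\beta_*\approx2.355$ quoted above. Giambartolomei and de Keijzer \cite{GK} give hardness results for multi-unit fixed prices, and \cite{Lin} proves that a per-unit price for two units with submodular valuations cannot guarantee the fraction $0.7290804$. Segal-Halevi and Hassidim \cite{SH} prove impossibility results for the gain from trade with several units or goods at exogenous prices.

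We borrow several tools. Writing the gain of a posted price as a Wronskian, and deriving a price density from one agent's distribution, are ideas from the single-item analyses \cite{LRW,JGC,Lin}. A rare buyer with a huge value also appears in the hard instances of those papers. The logarithmic integral in Theorem~\ref{thm:det} is of the kind used for the Random Quantile Mechanism of \cite{BD}.

\section{Preliminaries}\label{sec:prelims}

The seller initially holds $k$ items. For \emph{identical units}, a bundle is a number $q\in\{0,\dots,k\}$. For \emph{distinct goods}, a bundle is a subset of the items. In both cases we write $q\le q'$ for inclusion, $|q|$ for the size, $0$ for the empty bundle, $k$ for the grand bundle, and $k-q$ for the complement.

A valuation $v$ is \emph{increasing} if $v(0)=0$ and $v(q)<v(q')$ whenever $q<q'$. The buyer has an increasing valuation $v$ and the seller has an increasing valuation $w$. We describe the seller by the \emph{cost function}
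\[
c(q)=w(k)-w(k-q).
\]
The map $w\mapsto c$ is a bijection of the class of increasing functions onto itself.

We only consider SBB mechanisms, so an outcome is a pair $(q,p)$: the buyer receives $q$ and pays $p$ to the seller. Relative to no trade, the buyer's utility is $v(q)-p$ and the seller's is $p-c(q)$. Their sum $v(q)-c(q)$ is the \emph{gain}. A mechanism maps reports $(v,c)$ to a distribution over outcomes. We call it \emph{feasible} if it has the following two properties.
\begin{itemize}
\item It is IR: for all reports, $c(q)\le p\le v(q)$ holds with probability one.
\item It is DSIC: for every report of the other agent, telling the truth maximises an agent's expected utility. The expectation is over the mechanism's coins only.
\end{itemize}
A lottery over deterministic feasible mechanisms is called \emph{universally DSIC}.

In an instance $(f,g,k)$, the valuations $v\sim f$ and $w\sim g$ are independent, and $v(k)$ and $w(k)$ have finite means. Throughout, we write
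\[
B=v(k),\qquad S=w(k)=c(k),\qquad \mu=\E[S]>0,\qquad D=\max_q\,(v(q)-c(q)).
\]
The optimal welfare is $OPT=\mu+\E[D]$. The welfare $SW$ of a mechanism is $\mu$ plus its expected gain. The mechanism is an \emph{$\alpha$-approximation} if $OPT\le\alpha\, SW$.

The \emph{offer} $(q,p)$ is the mechanism that outputs $(q,p)$ if $c(q)\le p\le v(q)$, and $(0,0)$ otherwise. It is deterministic and feasible, and its expected gain is
\[
\Gamma_q(p)=\E\big[(v(q)-c(q))\,\one[c(q)\le p\le v(q)]\big].
\]
The function $\Gamma_q$ is upper semicontinuous and vanishes at infinity, so it attains its maximum.

\section{Characterisation}\label{sec:char}

Deterministic mechanisms are offers, up to tie-breaking. For identical units this is due to \cite{GGKLS}. We also need it for distinct goods, and Appendix~\ref{app:char} gives a proof that covers both cases.

\begin{theorem}\label{thm:char}
A deterministic feasible mechanism has at most one outcome $(q,p)\ne(0,0)$ in its range. Hence no universally DSIC mechanism has expected gain above $\max_{q,p}\Gamma_q(p)$.
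\end{theorem}

Randomised mechanisms are not restricted in this way.

\begin{definition}
The \emph{Ratio Mechanism} $\M_L$ has a parameter $L>0$. On reports $(v,c)$, it selects a bundle $q$ that maximises
\[
r(q)=\frac{v(q)+L}{c(q)+L}
\]
over all bundles, including the empty one, with ties broken in a fixed order. It then draws $p\ge0$ with density $L/(p+L)^2$. The outcome is $(q,p)$ if $c(q)\le p\le v(q)$, and $(0,0)$ otherwise.
\end{definition}

\begin{theorem}\label{thm:ratio}
The mechanism $\M_L$ is feasible. On every profile $(v,c)$, its expected gain is at least
\[
\frac{L\,(v(q)-c(q))^2}{(c(q)+L)(v(q)+L)}
\]
for each bundle $q$ with $v(q)\ge c(q)$.
\end{theorem}

\begin{proof}
IR holds by construction. For $0\le x\le y$ and $r=(y+L)/(x+L)$, integration gives
\begin{align*}
\int_x^y(y-p)\frac{L\,dp}{(p+L)^2}&=L\,(r-1-\ln r)=:U_B(r),\\
\int_x^y(p-x)\frac{L\,dp}{(p+L)^2}&=L\,(\ln r-1+1/r)=:U_S(r).
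\end{align*}
Both functions vanish at $r=1$ and increase on $[1,\infty)$.

Fix the seller's report $c$ and the buyer's true valuation $v$. Compute $r(\cdot)$ from $(v,c)$, and let $r^*=\max_q r(q)\ge r(0)=1$. Truthful reporting gives the buyer $U_B(r^*)$. Any other report selects some bundle $q$, independently of $p$, and leads to trade only at prices $p\ge c(q)$. It therefore gives at most
\[
\int_{c(q)}^\infty(v(q)-p)^+\frac{L\,dp}{(p+L)^2}=U_B(\max\{1,r(q)\})\le U_B(r^*).
\]
Likewise, a seller with true cost $c$ who faces the report $v$ gets $U_S(r^*)$ by telling the truth. Any other report selects some $q$ and leads to trade only at prices $p\le v(q)$, so it gives at most $U_S(\max\{1,r(q)\})\le U_S(r^*)$. This proves DSIC.

The expected gain is $U_B(r^*)+U_S(r^*)=L(r^*-1)^2/r^*$. This is at least $L(r(q)-1)^2/r(q)$ whenever $r(q)\ge1$, which is the claimed bound.
\end{proof}

\section{Approximation Mechanisms}\label{sec:approx}

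All three of our approximation results use one lemma on prices for the grand bundle. Put
\[
a(p)=\E[(B-p)^+],\qquad b(p)=\E[(p-S)^+].
\]
The function $b$ is convex and $1$-Lipschitz, with $b(0)=0$ and $b(p)\ge p-\mu$. For $t>\mu$, let $\nu_t$ be the measure on $[t,\infty)$ with density $b(t)/b(p)^2$. It depends only on the distribution of $S$. We write $|\nu|$ for the total mass of a measure $\nu$.

\begin{lemma}\label{lem:hinge}
For every $t>\mu$,
\[
\int\Gamma_k\,d\nu_t=a(t)\qquad\text{and}\qquad 1\le|\nu_t|\le\gamma(t/\mu),
\]
where $\gamma(u)=2\big(u-\sqrt{u(u-1)}\big)$. In particular, $a(t)\le\gamma(t/\mu)\max_p\Gamma_k(p)$.
\end{lemma}

We will use the values $\gamma(1)=2$, $\gamma(9/8)=3/2$ and $\gamma(9/5)=6/5$.

\begin{proof}
Write $B-S=(B-p)+(p-S)$. By independence, for almost every $p$,
\[
\Gamma_k(p)=\Prob[S\le p]\,a(p)+\Prob[B\ge p]\,b(p)=b'(p)a(p)-a'(p)b(p).
\]
Thus $(a/b)'=-\Gamma_k/b^2$ almost everywhere on $[t,\infty)$. The function $a/b$ is locally Lipschitz there and tends to $0$. Integrating gives the identity.

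Let $\beta=b(t)$. The bound $b(p)\le\beta+p-t$ for $p\ge t$ gives $|\nu_t|\ge1$. For the upper bound, scale so that $\mu=1$. Then $t-\beta=\E[\min\{S,t\}]\in(0,1]$, so $m=t/(t-\beta)$ is at least $t$. Use $b(p)\ge\beta p/t$ on $[t,m]$, which follows from convexity, and $b(p)\ge p-1$ on $[m,\infty)$. This yields
\[
|\nu_t|\le\frac{t^2}{\beta}\Big(\frac1t-\frac1m\Big)+\frac{\beta}{m-1}
=2t-\frac{t(t-1)}{\beta}-\beta\le2t-2\sqrt{t(t-1)}.\qedhere
\]
\end{proof}

The lemma already gives the factor $2$ without submodularity.

\begin{theorem}\label{thm:two}
For identical units and for distinct goods, the best offer for the grand bundle is a $2$-approximation.
\end{theorem}

\begin{proof}
Let $G=\max_p\Gamma_k(p)$. For $t>\mu$ we have $\E[B]\le t+a(t)\le t+\gamma(t/\mu)G$. Letting $t\downarrow\mu$ gives $\E[B]\le\mu+2G$. Since $D\le B$, we get $OPT\le2(\mu+G)$.
\end{proof}

For identical units the bundles form a chain. We use this to show that if $\E[D]$ is close to $\E[B]$, then some fixed quantity can be traded profitably.

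\begin{theorem}\label{thm:det}
For identical units, the best offer is a $\frac{3+\ln2}{2}$-approximation. It suffices to consider the best offer for the grand bundle and the offers $(q,9\mu/16)$ for $1\le q\le k$.
\end{theorem}

\begin{proof}
Scale so that $\mu=1$, put $p=9/16$, and let $G$ be the largest expected gain of the listed offers. Define
\[
\alpha_q=\frac{\min\{(v(q)-p)^+,\,p\}}{p},\qquad \beta_q=\frac{(p-c(q))^+}{p}.
\]
Both lie in $[0,1]$. The sequence $\alpha_q$ depends only on the buyer, is non-decreasing, and starts at $\alpha_0=0$. The sequence $\beta_q$ depends only on the seller and is non-increasing.

If $\alpha_q\beta_q>0$, the offer $(q,p)$ is accepted and gains at least $p(\alpha_q+\beta_q)\ge2p\,\alpha_q\beta_q$. By independence,
\begin{equation}\label{eq:product}
\E[\alpha_q]\,\E[\beta_q]\le\frac{G}{2p}\qquad\text{for all }q.
\end{equation}

Next we bound $D$. Let $Z=\sum_{j=1}^k(\alpha_j-\alpha_{j-1})\beta_j$. Keeping only the terms with $j\le q$ shows that $\alpha_q\beta_q\le Z$ for every $q$. Moreover $\min\{v(q),2p\}\le p+p\alpha_q$, $c(q)\ge p-p\beta_q$, and $\alpha_q+\beta_q\le1+\alpha_q\beta_q$. Hence
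\begin{equation}\label{eq:Dbound}
D\le(B-2p)^++p\max_q(\alpha_q+\beta_q)\le(B-2p)^++p\,(1+Z).
\end{equation}
Write $A_j=\E[\alpha_j]$. By \eqref{eq:product}, $\E[\beta_j]\le\min\{1,G/(2pu)\}$ for all $u\in(A_{j-1},A_j]$. Using independence again,
\[
\E[Z]=\sum_{j=1}^k(A_j-A_{j-1})\,\E[\beta_j]
\le\int_0^{1/2}du+\int_{1/2}^1\frac{G}{2pu}\,du=\frac12+\frac{G\ln2}{2p}.
\]
Lemma~\ref{lem:hinge} gives $a(2p)=a(9/8)\le\frac32G$. Taking expectations in \eqref{eq:Dbound},
\[
OPT\le1+\frac32G+\frac32p+\frac{\ln2}{2}G=\frac{59}{32}+\frac{3+\ln2}{2}\,G.
\]
Since $59/32<(3+\ln2)/2$, this is at most $\frac{3+\ln2}{2}(1+G)$.
\end{proof}

We now combine the Ratio Mechanism with a random price for the grand bundle. The first finds a good bundle when the buyer's value is of the order of $\mu$, and the second makes up the shortfall for larger values. Scale so that $\mu=1$, and set
\[
(t_1,t_2,t_3)=(1.125,\ 1.8,\ 7.90375),\qquad(\sigma_1,\sigma_2,\sigma_3)=(0.471,\ 0.099,\ -0.02).
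\]
The value of $t_3$ is chosen so that $\sum_i\sigma_i(t_i-1)=0$. Define
\[
\nu=\sum_{i=1}^3\sigma_i\,\nu_{t_i},\qquad h(y)=\sum_{i=1}^3\sigma_i\,(y-t_i)^+.
\]

\begin{lemma}\label{lem:nu}
The measure $\nu$ is non-negative, $|\nu|\le0.8053$, and $\int\Gamma_k\,d\nu=\E[h(B)]$.
\end{lemma}

\begin{proof}
Below $t_3$ the density is clearly non-negative. Above $t_3$ it equals $\sum_i\sigma_ib(t_i)/b(p)^2$. Since $b(t)=t-1+\E[(S-t)^+]$, the numerator equals $\sum_i\sigma_i\E[(S-t_i)^+]$. This is non-negative because $\E[(S-t)^+]$ is non-negative and non-increasing in $t$, and $\sigma_1+\sigma_2\ge|\sigma_3|$. Lemma~\ref{lem:hinge} gives the identity and the bound $|\nu|\le0.471\cdot\frac32+0.099\cdot\frac65-0.02=0.8053$.
\end{proof}

Let $L=1.2$ and $W=0.86L=1.032$. For $x,y\ge0$ write $X=x+L$ and $Y=y+L$, and define
\begin{equation}\label{eq:phi}
\varphi(x,y)=y-x-\frac{W(y-x)^2}{XY}=Y+2W-X\Big(1+\frac WY\Big)-\frac{WY}{X}.
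\end{equation}
The function $\varphi$ is concave in $x$. It is increasing in $y$, because $\partial_y\varphi=1-W/X+WX/Y^2$ and $X>W$.

\begin{lemma}\label{lem:major}
For all $x\in[0,1]$ and $y\ge0$, we have $\varphi(x,y)\le\frac23+h(y)$.
\end{lemma}

\begin{proof}
The maximum of the right-hand side of \eqref{eq:phi} over all $X>0$ is
\[
\tau(y)=Y+2W-2\sqrt{W(Y+W)},
\]
attained where $X^2=WY^2/(Y+W)$. The function $\tau$ is convex and increasing. The maximiser increases with $y$. It is below $2.2$ at $y=1.8$ and above $2.2$ at $y=6.8$, so it equals $2.2$ at some $y^*\in(t_2,t_3)$. In particular, $\tau(y^*)=\varphi(1,y^*)$.

Suppose first that $y\ge y^*$. By concavity, $\varphi(\cdot,y)$ increases on $[0,1]$, so it suffices to bound
\[
\varphi(1,y)=\frac{1.168}{2.2}\,Y-0.136-\frac{2.2W}{Y}.
\]
For $s>1.168/2.2$, the AM--GM inequality gives
\[
\varphi(1,y)\le sY-0.136-2\sqrt{W(2.2s-1.168)}.
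\]
For $s=0.57$ the square root is $\sqrt{0.088752}>0.297$, and for $s=0.55$ it is $\sqrt{0.043344}>0.208$. Therefore
\[
\varphi(1,y)\le\min\{0.57y-0.046,\ 0.55y+0.108\}.
\]
For $y\ge t_2$ we have $h(y)=\min\{0.57y-0.708075,\ 0.55y-0.55\}$. Comparing the constant terms proves the claim for $y\ge y^*$.

Now suppose that $y\le y^*$. We show that $\tau\le\frac23+h$ on $[0,y^*]$. This holds at $y^*$ by the previous case. At $t_1$ and $t_2$,
\begin{align*}
\tau(t_1)&=4.389-2\sqrt{3.464424}<4.389-2\cdot1.8612=0.6666<\tfrac23,\\
\tau(t_2)&=5.064-2\sqrt{4.161024}<5.064-2\cdot2.0398=0.9844<\tfrac23+0.317925,
\end{align*}
while $h(t_1)=0$ and $h(t_2)=0.317925$. On $[0,t_1]$ the claim follows because $\tau$ is increasing. On $[t_1,t_2]$ and on $[t_2,y^*]$ it follows because $\tau$ is convex and $h$ is affine.
\end{proof}

\begin{theorem}\label{thm:rand}
For identical units and for distinct goods, there is a feasible randomised mechanism that is a $5/3$-approximation. It depends on the instance only through the distribution of $w(k)$.
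\end{theorem}

\begin{proof}
Scale so that $\mu=1$. With probability $0.6\cdot0.86$, run $\M_L$ with $L=1.2$. With probability $0.6\,|\nu|$, offer the grand bundle at a price drawn from $\nu/|\nu|$. Otherwise, do not trade. By Lemma~\ref{lem:nu}, the first two probabilities sum to at most $0.6\cdot1.6653<1$. The mechanism is a lottery over feasible mechanisms, so it is feasible.

Let $R(v,c)$ be the expected gain of $\M_L$ on the profile $(v,c)$, and put
\[
\Psi(s,y)=\max_{0\le x\le s}\varphi(x,y).
\]
Fix a profile and a bundle $q$ that attains $D$. Then $c(q)\le v(q)\le B$ and $c(q)\le S$. By Theorem~\ref{thm:ratio} and the monotonicity of $\varphi$ in $y$,
\[
D-0.86\,R(v,c)\le\varphi(c(q),v(q))\le\varphi(c(q),B)\le\Psi(S,B).
\]
The function $\Psi(\cdot,y)$ is the running maximum of a concave function, so it is concave. As $S$ is independent of $B$ and has mean $1$, Jensen's inequality and Lemma~\ref{lem:major} give
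\[
\E[D]-0.86\,\E[R]\le\E[\Psi(1,B)]\le\tfrac23+\E[h(B)].
\]
Using Lemma~\ref{lem:nu} once more,
\[
SW=1+0.6\big(0.86\,\E[R]+\E[h(B)]\big)\ge1+0.6\big(\E[D]-\tfrac23\big)=0.6\,OPT.\qedhere
\]
\end{proof}

The proofs of this section apply unchanged to valuations that are only non-decreasing. The one new case is $\mu=0$, in which the offer $(k,0)$ is optimal.

\section{Lower Bounds}\label{sec:lower}

The first two bounds rest on Theorem~\ref{thm:char}. In both constructions we add $\eps|q|$ to $v(q)$ and to $c(q)$, so that the functions are strictly increasing. This adds $\eps k$ to $\mu$ and shifts the price scale of each bundle, but changes neither $D$ nor $\max_p\Gamma_q(p)$. We let $\eps\to0$ and omit it from the notation.

\begin{theorem}\label{thm:lowdet}
For identical units and all sufficiently large $k$, there is an instance on which no universally DSIC mechanism is a $1.74$-approximation.
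\end{theorem}

\begin{proof}
Let $\lambda=5/8$ and let $\delta>0$ be small. The buyer has $v(q)=q/(k+1)$ for all $q$, except that with probability $\delta$ the value $v(k)$ is raised by $\lambda/\delta$. The seller has $c(q)=\one[q>N]$, where $N\in\{0,\dots,k\}$ satisfies
\[
\Prob[N\ge q]=\min\Big\{1,\frac{\lambda(k+1)}{q}\Big\}\quad(1\le q<k),\qquad\Prob[N=k]=\frac{\lambda}{1+\lambda}.
\]
Thus $\mu=1/(1+\lambda)$. We bound the gain of every offer $(q,p)$.
\begin{itemize}
\item If $q<k$, trade requires $N\ge q$, so the gain is at most $\frac{q}{k+1}\Prob[N\ge q]\le\lambda$.
\item If $q=k$ and $p<1$, trade requires $N=k$, so the gain is at most $\frac{\lambda}{1+\lambda}\E[B]\le\lambda$.
\item If $q=k$ and $p\ge1$, only the buyer with the raised value accepts, so the gain is at most $\delta(1+\lambda/\delta)=\lambda+\delta$.
\end{itemize}
Hence $SW\le\mu+\lambda+\delta$.

The ordinary buyer has $D\ge N/(k+1)$, and the other buyer has $D\ge\lambda/\delta-1$. As $k\to\infty$,
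\[
\frac{\E[N]}{k+1}\longrightarrow\int_0^1\min\{1,\lambda/u\}\,du=\lambda\big(1+\ln(1/\lambda)\big).
\]
So as $k\to\infty$ and $\delta\to0$, the resulting lower bound on $OPT/SW$ tends to
\[
1+\frac{\lambda(1+\ln(1/\lambda))}{\lambda+1/(1+\lambda)}=1+\frac{65}{129}\,(1+\ln1.6)>1.7406.\qedhere
\]
\end{proof}

Together with Theorem~\ref{thm:rand}, this separates the two classes of mechanisms.

\begin{corollary}
There are multi-unit instances on which a feasible randomised mechanism has strictly higher welfare than every lottery over deterministic feasible mechanisms.
\end{corollary}

For distinct goods, Theorem~\ref{thm:two} is optimal.

\begin{theorem}\label{thm:lowdistinct}
For distinct goods and every $\alpha<2$, there is an instance on which no universally DSIC mechanism is an $\alpha$-approximation.
\end{theorem}

\begin{proof}
Let $T_B$ and $T_S$ be independent sets, each formed by $n$ uniform draws of goods with replacement. Put $v(q)=\one[T_B\subseteq q]$ and $c(q)=\one[T_S\cap q\ne\varnothing]$. Then $\mu=1$, and $D=1$ whenever the two sets are disjoint. Hence $OPT\ge2-n^2/k$.

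An offer for a bundle of size $\theta k$ has positive gain only if the bundle contains $T_B$ and avoids $T_S$. Its expected gain is therefore at most $\theta^n(1-\theta)^n\le4^{-n}$, so $SW\le1+4^{-n}$. Take $k=n^3$ and let $n\to\infty$.
\end{proof}

To handle all randomised mechanisms, we restrict them to one-parameter families of reports and use the single-item representation of \cite{HR,CP}. Appendix~\ref{app:single} proves the form that we need.

\begin{lemma}\label{lem:HR}
Consider a feasible single-item mechanism in which the buyer's value $y$ and the seller's cost $x$ range over an open interval $J$. There is a measure $\pi$ on $J$ with $|\pi|\le1$ such that, for all $x<y$, the probability of trade is at most $\pi([x,y])$. If neither $x$ nor $y$ is an atom of $\pi$, the expected utilities are
\[
u_B=\int_x^y(y-p)\,d\pi(p),\qquad u_S=\int_x^y(p-x)\,d\pi(p).
\]
\end{lemma}

We also use a comparison principle. Suppose that two finite measures satisfy $\int_x^y(p-x)\,d\pi\ge\int_x^y(p-x)\,d\pi'$ for all $x<y$ in an open interval, outside a countable set of endpoints. Then $\pi\ge\pi'$ on that interval. To see this, take $y=x+\eta$, multiply by $2\chi(x)/\eta^2$ for a continuous, compactly supported $\chi\ge0$, integrate over $x$, and let $\eta\to0$. The same holds with $y-p$ in place of $p-x$.

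\begin{theorem}\label{thm:lowrand}
For two identical units and every $\alpha<3/2$, there is an instance on which no feasible mechanism is an $\alpha$-approximation.
\end{theorem}

\begin{proof}
Write reports as pairs $v=(v(1),v(2))$ and $c=(c(1),c(2))$, and let $0<\delta<1/4$. The seller's cost is always $(2\delta,1)$. The buyer's valuation is $(1-2\delta,1-\delta)$ with probability $1-\delta$, and $(\delta,1/\delta)$ with probability $\delta$. Then $\mu=1$, and $OPT\to3$ as $\delta\to0$. It suffices to show that every feasible mechanism has expected gain at most $1$.

Fix such a mechanism, and let $u_B(v,c)$ and $u_S(v,c)$ be its expected utilities. Since each agent can imitate any other type, $u_B$ is non-decreasing in $v$ and $u_S$ is non-increasing in $c$. We apply Lemma~\ref{lem:HR} to three families of reports.
\begin{enumerate}
\item Fix $\theta\in(0,1)$, and take $v=(y,\theta)$ and $c=(x,1)$ with $x,y\in(0,\theta)$. By IR, two units are never traded, so this is a single-item mechanism and has a measure on $(0,\theta)$. For the same reason, DSIC implies that $u_B$ does not depend on $\theta$. By the comparison principle, all these measures are restrictions of one measure $\pi_1$ on $(0,1)$.
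\item Fix $\theta>\delta$, and take $v=(\delta,y)$ and $c=(\theta,x)$ with $x,y\in(\theta,\infty)$. Now a single unit is never traded, and $u_S$ does not depend on $\theta$. We obtain one measure $\pi_2$ on $(\delta,\infty)$.
\item Fix $\eps\in(0,1-\delta)$, and take $v=(y,y+\eps)$ and $c=(x,x+\eps)$ with $x,y>0$. For both agents, the outcome $(2,p+\eps)$ is equivalent to $(1,p)$. So this too is a single-item mechanism, and it has a measure $\pi_0$ with $|\pi_0|\le1$.
\end{enumerate}
For $0<x<y<1-\eps$, monotonicity of $u_S$ gives
\[
u_S\big((y,y+\eps),(x,x+\eps)\big)\ge u_S\big((y,y+\eps),(x,1)\big).
\]
The left profile is in the third family and the right one is in the first. Hence $\pi_0\ge\pi_1$ on $(0,1-\eps)$. For $\delta<x<y$, monotonicity of $u_B$ gives
\[
u_B\big((y,y+\eps),(x,x+\eps)\big)\ge u_B\big((\delta,y+\eps),(x,x+\eps)\big).
\]
The right profile is in the second family. Hence, on $(\delta,\infty)$, the measure $\pi_0$ dominates the translate of $\pi_2$ by $-\eps$. Together these give $\pi_1((0,1-\eps))+\pi_2([1,\infty))\le|\pi_0|\le1$. Letting $\eps\to0$,
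\[
\pi_1((0,1))+\pi_2([1,\infty))\le1.
\]
The two profiles of our instance lie in the first and second family respectively. So the expected gain is at most
\[
(1-\delta)(1-4\delta)\,\pi_1((0,1))+\delta\,(1/\delta-1)\,\pi_2([1,\infty))\le1.\qedhere
\]
\end{proof}

For identical units, the optimal factor thus lies in $[1.74,1.847]$ for deterministic mechanisms and in $[3/2,5/3]$ for randomised ones. Both exact values remain open. In particular, we do not know whether the factor $e/(e-1)$ of \cite{GGKLS} can be attained without submodularity, although Theorem~\ref{thm:lowdet} shows that no universally DSIC mechanism attains it.

\appendix

\section{Proof of the Characterisation}\label{app:char}

Let $\M$ be deterministic and feasible. By IR, the empty bundle has price $0$ and every other bundle has a positive price. We first show that each agent can secure the utility of any outcome in the range that both strictly prefer to no trade.

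\begin{lemma}\label{lem:secure}
Let $\M(v_0,c_0)=(q,p)$ with $q\ne0$, and suppose that $c(q)<p<v(q)$. Then on the profile $(v,c)$, the buyer's utility is at least $v(q)-p$ and the seller's is at least $p-c(q)$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be smaller than $p/2$, than $p-c(q)$, than $v_0(q')-v_0(q)$ for all $q'>q$, and than $c_0(q)-c_0(q')$ for all $q'<q$.

For the buyer, define the increasing valuation
\[
v_\eta(q')=(p+\eta)\,\one[q'\ge q]+\eta|q'|/k.
\]
It exceeds $\eta$ only on bundles that contain $q$. Let $(q_1,p_1)=\M(v_\eta,c_0)$. DSIC for $v_\eta$ and for $v_0$ gives
\[
v_\eta(q_1)-v_\eta(q)\ge p_1-p\ge v_0(q_1)-v_0(q).
\]
The first inequality implies $v_\eta(q_1)>\eta$, so $q_1\ge q$. If $q_1>q$, the left side is at most $\eta$ and the right side exceeds $\eta$. Hence $(q_1,p_1)=(q,p)$.

A seller with cost $c$ who faces $v_\eta$ can therefore obtain $p-c(q)>\eta$ by reporting $c_0$. So $(q_2,p_2)=\M(v_\eta,c)$ has $p_2>\eta$, and IR forces $q_2\ge q$ and $p_2\le p+2\eta$. By reporting $v_\eta$, a buyer with valuation $v$ obtains at least $v(q)-p-2\eta$. Letting $\eta\to0$ proves the first claim.

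For the seller, take $K>\max\{v_0(k),v(k)\}$ and define the increasing cost function
\[
c_\eta(q')=(p-2\eta)\,\one[q'\ne0]+\eta|q'|/k+K\,\one[q'\not\le q].
\]
When $c_\eta$ is reported against $v_0$ or $v$, IR only permits bundles contained in $q$. Let $(q_1,p_1)=\M(v_0,c_\eta)$. Since $p-c_\eta(q)>0$, DSIC gives $q_1\ne0$. It also gives
\[
c_\eta(q)-c_\eta(q_1)\ge p-p_1\ge c_0(q)-c_0(q_1).
\]
If $q_1<q$, the left side is at most $\eta$ and the right side exceeds $\eta$. Hence $(q_1,p_1)=(q,p)$.

A buyer with valuation $v$ who faces $c_\eta$ can therefore obtain $v(q)-p>0$. So $(q_2,p_2)=\M(v,c_\eta)$ has $0\ne q_2\le q$, and IR forces $p_2\ge p-2\eta$. By reporting $c_\eta$, a seller with cost $c$ obtains at least $p-2\eta-c(q)$. Again let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Suppose that the range contains distinct outcomes $(q,p)$ and $(q',p')$ with $q,q'\ne0$. Choose an increasing $c$ with $c(q)<p$, $c(q')<p'$ and $p-c(q)\ne p'-c(q')$. If $q=q'$, any small enough $c$ works. Otherwise, take a suitable small multiple of an increasing function that differs on $q$ and $q'$. We may assume that $p-c(q)>p'-c(q')$.

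Let $v=c+K$ on all non-empty bundles, where $K>\max\{p,p'\}$. By Lemma~\ref{lem:secure}, the two utilities on $(v,c)$ sum to at least
\[
(v(q')-p')+(p-c(q))=K+(p-c(q))-(p'-c(q'))>K.
\]
But no outcome has gain above $K$, which is a contradiction.

Finally, if $(q,p)$ is the only outcome other than $(0,0)$, then IR permits it only when $c(q)\le p\le v(q)$. The expected gain is thus at most $\Gamma_q(p)$, and averaging extends the bound to lotteries.
\end{proof}

\section{Proof of the Single-item Representation}\label{app:single}

\begin{proof}[Proof of Lemma~\ref{lem:HR}]
Let $z(y,x)$ be the probability of trade. By DSIC it is non-decreasing in $y$ and non-increasing in $x$. By IR and SBB, both utilities vanish when $y=x$. The envelope formula then gives, for $x<y$,
\begin{equation}\label{eq:env}
u_B=\int_x^y z(u,x)\,du,\qquad u_S=\int_x^y z(y,u)\,du,\qquad u_B+u_S=(y-x)\,z(y,x).
\end{equation}
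Apply $\partial_x\partial_y$ to the last identity, in the sense of distributions on the open convex set $\{x<y\}$. The left side gives $\partial_xz-\partial_yz$, and the right side gives $\partial_xz-\partial_yz+(y-x)\partial_x\partial_yz$. Hence $\partial_x\partial_yz=0$. By monotonicity, $z(y,x)=F(y)-\tilde F(x)$ almost everywhere, for some non-decreasing functions $F$ and $\tilde F$.

Substituting this into \eqref{eq:env} gives $\int_x^y(F-\tilde F)=0$ for almost all $x<y$. So $F=\tilde F$ almost everywhere. Let $\pi$ be the Stieltjes measure of $F$. Since $z\le1$, we have $|\pi|\le1$. Approximating $[x,y]$ from the inside and from the outside, and using the monotonicity of $z$, we obtain
\[
\pi((x,y))\le z(y,x)\le\pi([x,y])\qquad\text{for all }x<y.
\]
If $x$ and $y$ are not atoms, the formulas for $u_B$ and $u_S$ now follow from \eqref{eq:env} and Fubini's theorem.
\end{proof}

\end{document}
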